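\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Completed rank moments and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann completed the generating functions for the moments of Dyson's rank to non-holomorphic modular forms and found their images under the lowering operator. Her proof rests on Zwegers' transformation laws for Appell functions. We give a short direct proof which does not need these laws. Up to classical factors, the generating series of the completions is a meromorphic function with simple poles on a lattice. A finite geometric series shows that this function is bounded outside small discs around its poles. By Liouville's theorem it is the sum of its principal parts, and that sum is visibly modular.
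\end{abstract}

\maketitle

\section{Introduction and statement of results}

Ramanujan's congruences for the partition function,
\[
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv 0\pmod 7,
\]
have a combinatorial explanation, proposed by Dyson \cite{Dy} and confirmed by Atkin and Swinnerton-Dyer \cite{AS}. It uses the \emph{rank} of a partition, obtained by subtracting the number of parts from the largest part. Let $N(m,n)$ count the partitions of $n$ of rank $m$. We write $\tau=u+iv\in\HH$, $z=x+iy\in\C$, $q^\alpha:=e^{2\pi i\alpha\tau}$, and $\zeta^\alpha:=e^{2\pi i\alpha z}$. For $|y|<v$, the classical generating function (see \cite{AS}) reads
\begin{equation}\label{rank}
R(\zeta;q):=\sum_{n\ge0}\sum_{m\in\Z}N(m,n)\zeta^mq^n
=\frac{(1-\zeta)q^{\frac1{24}}}{\eta(\tau)}\sum_{m\in\Z}\frac{(-1)^mq^{\frac{m(3m+1)}2}}{1-\zeta q^m},
\end{equation}
where $\eta(\tau):=q^{\frac1{24}}\prod_{n\ge1}(1-q^n)$. This is an even function of $z$, and its Taylor expansion encodes the \emph{rank moments} of Atkin and Garvan \cite{AG}:
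\begin{equation}\label{moments}
R(\zeta;q)=\sum_{j\ge0}\mathcal N_{2j}(q)\frac{(2\pi iz)^{2j}}{(2j)!},\qquad
\mathcal N_{2j}(q):=\sum_{n\ge0}\sum_{m\in\Z}m^{2j}N(m,n)q^n.
\end{equation}

The modular nature of these series was found in stages. The function $q^{-\frac1{24}}\mathcal N_0=\frac1\eta$ is modular. Bringmann \cite{Br1} related $\mathcal N_2$ to a harmonic Maass form of weight $\frac32$, and Bringmann, Garvan, and Mahlburg \cite{BGM} described the higher moments through derivatives of such forms. Completions of pure weight were then constructed in \cite{Br2}. To define them, let $B_n(X)$ be the Bernoulli polynomials and put
\begin{gather*}
E_2(\tau):=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},\qquad \widehat E_2(\tau):=E_2(\tau)-\frac3{\pi v},\qquad E(w):=2\int_0^we^{-\pi t^2}dt,\\
S(z;\tau):=\sum_{n\in\frac12+\Z}\left(\sgn(n)-E\left(\left(n+\frac yv\right)\sqrt{2v}\right)\right)(-1)^{n-\frac12}q^{-\frac{n^2}2}\zeta^{-n}.
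\end{gather*}
For $\ell\in\N$ set $r_{2\ell-1}:=r^+_{2\ell-1}+r^-_{2\ell-1}$, where
\begin{align}
r^+_{2\ell-1}(\tau)&:=(2\pi i)^{2\ell-1}\sum_{\substack{j,n\ge0\\ j+n\le\ell}}\frac{B_{2n}\left(\frac12\right)}{(2n)!\,(\ell-j-n)!}\left(\frac{E_2(\tau)}8\right)^{\ell-j-n}\frac{\mathcal N_{2j}(q)q^{-\frac1{24}}}{(2j)!},\label{rplus}\\
r^-_{2\ell-1}(\tau)&:=\frac1{(2\ell-1)!}\left[\frac{\partial^{2\ell-1}}{\partial z^{2\ell-1}}\left(\zeta^{-1}q^{-\frac16}S(3z+\tau;3\tau)e^{-\frac{\pi^2}2E_2(\tau)z^2}\right)\right]_{z=0},\label{rminus}
\end{align}
and $\frac\partial{\partial z}=\frac12(\frac\partial{\partial x}-i\frac\partial{\partial y})$. Let $\psi$ be the multiplier of $\eta$, and let $L:=-2iv^2\frac\partial{\partial\overline\tau}$ be the lowering operator. Our purpose is to give a simpler proof of the main theorem of \cite{Br2}.

\begin{theorem}[{Bringmann \cite[Theorem 1.1]{Br2}}]\label{main}
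Let $\ell\in\N$. Every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ satisfies
\begin{equation}\label{transform}
r_{2\ell-1}\left(\frac{a\tau+b}{c\tau+d}\right)=\psi(\gamma)^{-1}(c\tau+d)^{2\ell-\frac12}r_{2\ell-1}(\tau).
\end{equation}
In addition,
\begin{equation}\label{lower}
L\left(r_{2\ell-1}(\tau)\right)=i\sqrt{\frac{3v}2}\,\frac{\overline{\eta(\tau)}}{(\ell-1)!}\left(-\frac{\pi^2\widehat E_2(\tau)}2\right)^{\ell-1}.
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Br2}, the factor $\overline{\eta(\tau)}=\eta(-\overline\tau)$ is misprinted as $\overline{\eta(-\tau)}$ in the statement. That paper also treats a second example, on Joyce invariants, which we do not revisit.
\end{remark}

Our proof also gives a closed formula. Let $\Lambda_\tau:=\Z\tau+\Z$. For $\omega\in\Lambda_\tau$, put $\chi(\omega):=1$ if $\omega\in2\Lambda_\tau$ and $\chi(\omega):=-1$ otherwise.

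\begin{corollary}\label{closed}
Let $g_0:=1$ and $g_{2j}(\tau):=-\sum_{\omega\in\Lambda_\tau\setminus\{0\}}\chi(\omega)\omega^{-2j}e^{-\frac{3\pi|\omega|^2}{2v}}$ for $j\in\N$. Then, for $\ell\in\N$,
\[
r_{2\ell-1}(\tau)=\frac1{2\pi i\,\eta(\tau)}\sum_{j=0}^\ell\frac{g_{2j}(\tau)}{(\ell-j)!}\left(-\frac{\pi^2\widehat E_2(\tau)}2\right)^{\ell-j}.
\]
\end{corollary}

In \cite{Br2}, the law \eqref{transform} is deduced from Zwegers' elliptic and modular transformation laws for the completed Appell function of level $3$ \cite{Zw2}, and the difficulty lies in those laws. They build on \cite[Chapter 1]{Zw1}, where the failures of modularity of a Lerch sum and of $S$ are computed separately and identified with the same Mordell integral. We need no Mordell integral, Poisson summation, or transformation law of a Jacobi form. Apart from \eqref{rank} and basic complex analysis, we quote only Euler's pentagonal number theorem and the modularity of $\eta$ and $\widehat E_2$.

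The closest earlier work is that of Eguchi and Sugawara \cite{ES}, and the idea of writing a completed Appell function as a lattice sum with Gaussian weights is theirs. They obtained such formulas in even level from a path integral, and also gave a direct proof in their Appendix C; see also \cite{Tr}. Proposition \ref{lattice} below is a level $3$ counterpart with $\overline z$ set equal to $0$. Setting $\overline z=0$ is not new either. It is done in \cite[Section 3]{Br2}, and our function $F$ occurs as $\widehat{\mathbb F}$ in work of Bringmann, Pandey, and van Ittersum \cite{BPI}. In both papers its modularity is inherited from Zwegers' theorem. What we add is the growth estimate for $F$. It turns the lattice formula into an ordinary partial fraction expansion, so that no identity between real-analytic functions of $z$ has to be proved first.

Section \ref{sec:prelim} collects the facts about $\eta$ and the error function that we use. Section \ref{sec:idea} contains the Liouville argument, and in Section \ref{sec:rank} we apply it to the rank.

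\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have the classical laws (see for example \cite{Za})
\begin{equation}\label{classical}
\eta(\gamma\tau)=\psi(\gamma)(c\tau+d)^{\frac12}\eta(\tau),\qquad \widehat E_2(\gamma\tau)=(c\tau+d)^2\widehat E_2(\tau).
\end{equation}
From now on, the summation index $k$ always lies in $\frac12+\Z$. Define an even function $\varepsilon$ on $\frac12+\Z$ by $\varepsilon(3j\pm\frac12):=(-1)^j$ and $\varepsilon(3j+\frac32):=0$ for $j\in\Z$. Then
\begin{equation}\label{pent}
\sum_{m\in\Z}(-1)^mq^{\frac{(3m-k)^2}6}=\varepsilon(k)\eta(\tau),\qquad \sum_k\varepsilon(k)q^{\frac{k^2}6}=2\eta(\tau).
\end{equation}
Indeed, for $k=\frac12$ the first identity is the pentagonal number theorem. Its left side is even in $k$ and changes sign under $k\mapsto k+3$. Hence it vanishes at $k=\frac32$, and the identity follows for all $k$. Adding the cases $k=\pm\frac12$ gives the second identity.

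\subsection{The error function}
The function $E$ is odd and entire. We have $1-E(w)=2\int_0^\infty e^{-\pi(t+w)^2}dt$ for real $w$, and hence for all $w\in\C$. Thus
\[
(1-E(w))e^{\pi w^2}=2\int_0^\infty e^{-\pi t^2-2\pi tw}dt.
\]
Since $2\int_0^\infty e^{-\pi t^2}dt=1$ and $E$ is odd, it follows that
\begin{equation}\label{Ebound}
\left|(\sigma-E(w))e^{\pi w^2}\right|\le1\qquad\text{if }\sigma\in\{\pm1\}\text{ and }\sigma\re(w)\ge0.
\end{equation}

\section{Idea of approach}\label{sec:idea}

A function of $\tau$ transforms like a modular form if it is a homogeneous function of the lattice $\Lambda_\tau$. For a meromorphic function of $z$ with poles on $\Lambda_\tau$, the following standard form of Liouville's theorem allows us to check this on the residues alone.

\begin{proposition}\label{liouville}
Let $\Lambda\subset\C$ be a lattice and let $f$ be an odd meromorphic function on $\C$ whose poles are simple and lie in $\Lambda$. Assume that the residues $\rho(\omega)$ satisfy $\sum_{\omega\in\Lambda}|\rho(\omega)|<\infty$, and that $f$ is bounded on $\Omega_\delta:=\{z\in\C:\dist(z,\Lambda)\ge\delta\}$ for each $\delta>0$. Then
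\[
f(z)=\sum_{\omega\in\Lambda}\frac{\rho(\omega)}{z-\omega}.
\]
\end{proposition}

\begin{proof}
On $\Omega_\delta$ the series converges uniformly and is bounded. It is odd, since $\rho(-\omega)=\rho(\omega)$. So the difference of the two sides is entire, odd, and bounded on $\Omega_\delta$. For small $\delta$, the complement of $\Omega_\delta$ is a union of disjoint discs, and the maximum principle extends the bound to them. The difference is therefore constant, and an odd constant is zero.
\end{proof}

\section{Rank moments}\label{sec:rank}

\subsection{A meromorphic generating function}\label{sub:gen}
We begin by rewriting the definitions. For real $\kappa$ put
\[
w_\kappa:=\sqrt{6v}\left(\frac\kappa3+\frac z{2iv}\right).
\]
Then $\pi w_\kappa^2=\frac{2\pi v\kappa^2}3-2\pi i\kappa z-\frac{3\pi z^2}{2v}$, which together with $\overline\tau=\tau-2iv$ gives
\begin{equation}\label{square}
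e^{-\frac{3\pi z^2}{2v}}q^{-\frac{\kappa^2}6}\zeta^{-\kappa}=e^{\pi w_\kappa^2}\,\overline{q^{\kappa^2/6}}.
\end{equation}

By \eqref{rank}, for $z$ near $0$ we have
\[
\frac{q^{-\frac1{24}}R(\zeta;q)}{2i\sin(\pi z)}=\frac{A(z)}{\eta(\tau)},\qquad\text{where}\quad
A(z):=\sum_{m\in\Z}\frac{(-1)^mq^{\frac{3m^2}2}}{2i\sin(\pi(z+m\tau))}.
\]
The function $A$ is odd and meromorphic on $\C$, with simple poles on $\Lambda_\tau$ and no others. Using \eqref{moments} and $\frac1{2i\sin(\pi z)}=\sum_{n\ge0}B_{2n}(\frac12)\frac{(2\pi iz)^{2n-1}}{(2n)!}$, we recognize \eqref{rplus} as the coefficient of $z^{2\ell-1}$ in $\frac{A(z)}{\eta(\tau)}e^{-\frac{\pi^2}2E_2(\tau)z^2}$.

Next, the substitution $k=3n+1$ in the definition of $S$ gives
\[
\zeta^{-1}q^{-\frac16}S(3z+\tau;3\tau)=-\sum_{k\in-\frac12+3\Z}\varepsilon(k)\left(\sgn(k)-E\left(\sqrt{6v}\left(\frac k3+\frac yv\right)\right)\right)q^{-\frac{k^2}6}\zeta^{-k}.
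\]
Regard $y$ on the right as an independent complex variable. For $(z,y,\tau)$ in a compact subset of $\C^2\times\HH$, the bound \eqref{Ebound} applies with $\sigma=\sgn(k)$ once $|k|$ is large. So the terms, and likewise their derivatives in $u$ and $v$, are $O(e^{-\pi vk^2/3+C|k|})$ for some $C$. In particular, the series is entire in $(z,y)$ and may be differentiated termwise. Since $y=\frac{z-\overline z}{2i}$ and $\frac{\partial\overline z}{\partial z}=0$, replacing $y$ by $\frac z{2i}$ does not change the derivative in \eqref{rminus}. The argument of $E$ then becomes $w_k$, and only the odd part of the resulting entire function of $z$ contributes to \eqref{rminus}. Each term changes sign under $(k,z)\mapsto(-k,-z)$, so this odd part is
\begin{equation}\label{T}
T(z):=-\frac12\sum_{k\in\frac12+\Z}\varepsilon(k)\left(\sgn(k)-E(w_k)\right)q^{-\frac{k^2}6}\zeta^{-k}.
\end{equation}
Thus $r^-_{2\ell-1}(\tau)$ is the coefficient of $z^{2\ell-1}$ in $T(z)e^{-\frac{\pi^2}2E_2(\tau)z^2}$.

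We combine the two parts in the odd meromorphic function
\[
F(z;\tau):=e^{-\frac{3\pi z^2}{2v}}\left(A(z)+\eta(\tau)T(z)\right).
\]
Writing $[z^n]$ for the $n$-th Laurent coefficient at $0$, we have shown that
\begin{equation}\label{coef}
r_{2\ell-1}(\tau)=\left[z^{2\ell-1}\right]\left(\frac{F(z;\tau)}{\eta(\tau)}e^{-\frac{\pi^2}2\widehat E_2(\tau)z^2}\right).
\end{equation}

\subsection{Partial fractions}
The next identity is the heart of the proof.

\begin{proposition}\label{lattice}
For $\tau\in\HH$ and $z\in\C\setminus\Lambda_\tau$,
\[
F(z;\tau)=\frac1{2\pi i}\sum_{\omega\in\Lambda_\tau}\frac{\chi(\omega)e^{-\frac{3\pi|\omega|^2}{2v}}}{z-\omega}.
\]
\end{proposition}

\begin{proof}
We fix $\tau$ and apply Proposition \ref{liouville} to $F$.

\emph{Residues.} Let $\omega=m\tau+n$ with $m,n\in\Z$. Only the term of index $-m$ in $A$ has a pole at $\omega$. Since $\omega^2=|\omega|^2+2imv\omega$, the residue of $F$ there is
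\[
\frac{(-1)^{m+n}}{2\pi i}q^{\frac{3m^2}2}e^{-\frac{3\pi\omega^2}{2v}}
=\frac{(-1)^{m+n+mn}}{2\pi i}e^{-\frac{3\pi|\omega|^2}{2v}}
=\frac{\chi(\omega)}{2\pi i}e^{-\frac{3\pi|\omega|^2}{2v}}.
\]
These residues are absolutely summable.

\emph{Boundedness.} Let $z\in\Omega_\delta$. As $F$ is odd, we may assume that $y\le0$. Choose an integer $M\ge0$ with $|M+\frac{3y}{2v}|\le\frac12$. Because $\re(w_\kappa)=\sqrt{2v/3}\,(\kappa+\frac{3y}{2v})$, this choice ensures that
\begin{equation}\label{choice}
\left|e^{\pi w_M^2}\right|\le e^{\frac{\pi v}6}\qquad\text{and}\qquad\sgn(k-M)\re(w_k)\ge0\quad\text{for all }k\in\tfrac12+\Z.
\end{equation}
Insert the finite geometric series
\[
\frac1{2i\sin(\pi t)}=\sum_{0<k<M}e^{-2\pi ikt}+\frac{e^{-2\pi iMt}}{2i\sin(\pi t)},
\]
with $t=z+m\tau$, into the definition of $A$. Completing the square in $m$ and using \eqref{pent}, we find
\[
A(z)=\eta(\tau)\sum_{0<k<M}\varepsilon(k)q^{-\frac{k^2}6}\zeta^{-k}
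+q^{-\frac{M^2}6}\zeta^{-M}\sum_{m\in\Z}\frac{(-1)^mq^{\frac{(3m-M)^2}6}}{2i\sin(\pi(z+m\tau))}.
\]
When the first term is added to $\eta(\tau)T(z)$, it turns $\sgn(k)$ in \eqref{T} into $\sgn(k-M)$. Hence, by \eqref{square},
\begin{multline*}
F(z;\tau)=e^{\pi w_M^2}\,\overline{q^{M^2/6}}\sum_{m\in\Z}\frac{(-1)^mq^{\frac{(3m-M)^2}6}}{2i\sin(\pi(z+m\tau))}\\
-\frac{\eta(\tau)}2\sum_k\varepsilon(k)\,\overline{q^{k^2/6}}\left(\sgn(k-M)-E(w_k)\right)e^{\pi w_k^2}.
\end{multline*}
Now \eqref{choice}, \eqref{Ebound}, and the elementary inequality $|\sin(\pi t)|\ge2\dist(t,\Z)$ for $t\in\C$ give
\[
|F(z;\tau)|\le\frac{e^{\frac{\pi v}6}}{4\delta}\sum_{n\in\Z}|q|^{\frac{n^2}6}+\frac{|\eta(\tau)|}2\sum_k|q|^{\frac{k^2}6}.
\]
The right side is finite and does not depend on $z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Division by $c\tau+d$ maps $\Lambda_\tau$ onto $\Lambda_{\gamma\tau}$ and preserves $\chi$. It also preserves the Gaussian weights, because $\im(\gamma\tau)=v|c\tau+d|^{-2}$. So Proposition \ref{lattice} yields
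\[
F\left(\frac z{c\tau+d};\gamma\tau\right)=(c\tau+d)F(z;\tau).
\]
By \eqref{classical}, the substitution $(z,\tau)\mapsto(\frac z{c\tau+d},\gamma\tau)$ therefore multiplies the function in parentheses in \eqref{coef} by $\psi(\gamma)^{-1}(c\tau+d)^{\frac12}$. Taking the coefficient of $z^{2\ell-1}$ proves \eqref{transform}.

For \eqref{lower} we differentiate termwise, as in \cite{Br2}. In \eqref{T}, only $w_k$ fails to be holomorphic in $\tau$. On functions of $v$ the operator $L$ acts as $v^2\frac\partial{\partial v}$, so
\[
L(E(w_k))=\sqrt{6v}\left(\frac{kv}3+\frac{iz}2\right)e^{-\pi w_k^2}.
\]
With \eqref{square} this gives
\[
L(T(z))=\frac{\sqrt{6v}}2e^{\frac{3\pi z^2}{2v}}\sum_k\varepsilon(k)\left(\frac{kv}3+\frac{iz}2\right)\overline{q^{k^2/6}}
=i\sqrt{\frac{3v}2}\,\overline{\eta(\tau)}\,ze^{\frac{3\pi z^2}{2v}},
\]
where the terms with $\frac{kv}3$ cancel under $k\mapsto-k$ and the others are summed by \eqref{pent}. The functions $r^+_{2\ell-1}$ and $E_2$ are holomorphic, and $L$ commutes with $[z^{2\ell-1}]$ by Cauchy's formula. Thus
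\[
L\left(r_{2\ell-1}(\tau)\right)=i\sqrt{\frac{3v}2}\,\overline{\eta(\tau)}\left[z^{2\ell-1}\right]\left(ze^{-\frac{\pi^2}2\widehat E_2(\tau)z^2}\right),
\]
which is \eqref{lower}.\qed

\subsection{Proof of Corollary \ref{closed}}
For small $z$ and $\omega\neq0$, expand $\frac1{z-\omega}=-\sum_{n\ge0}\omega^{-n-1}z^n$ in Proposition \ref{lattice}. Since $F$ is odd, we obtain $2\pi iF(z;\tau)=\sum_{j\ge0}g_{2j}(\tau)z^{2j-1}$. Inserting this into \eqref{coef} gives the formula.\qed

\end{document}
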